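# Exact State Confinement as a Consequence of the Classification of Graded Recouplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joyce showed that a non-associative Bose–Fermi recoupling for $SU(3)$ colour excludes states of non-zero triality. We replace this necessary condition by a necessary and sufficient one, valid for every recoupling over every finite Abelian grading group. It rests on a classification of the coherent recouplings by skew forms on a lattice. For $SU(3)$ the gauge classes form four circles, and every class except the trivial one forces the net quark number itself to vanish. Thus the triality grading cannot confine quarks without excluding baryons. Grading by quark number modulo $4N$ repairs this for every $SU(N)$. We construct a recoupling that excludes all non-zero $N$-ality and admits mesons, baryons and all their composites, with the correct statistics. For three colours the modulus twelve is the least possible.

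## 1. Introduction

The exclusion principle removes states by kinematics alone. Exchanging two identical fermions multiplies a vector by $-1$, so a symmetric vector cannot be a state. Joyce [1] proposed that the absence of free quarks has a similar origin. If rebracketing introduces phases that violate the pentagon identity, then a sequence of rebracketings can multiply an entire state space by $-1$. This is called state confinement. It is separate from the dynamical problem of confinement in QCD, about which we make no claim.

We work in the framework of [1], which has three ingredients.

1. Particles carry irreducible representations of a symmetry group, graded by a finite Abelian group $\mathbb A$.
2. Reordering and rebracketing introduce phases that depend only on the grades.
3. States are invariant under recoupling, and physical systems can be composed.

The main result of [1] concerns Bose–Fermi recouplings, in which every non-zero grade is fermionic. It says that the total grades of physical systems lie in a subgroup $\{0,t\}$ with $2t=0$. For $\mathbb A=\mathbb Z_3$ only triality zero remains. The argument does not determine which systems of triality zero have states.

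Associativity without the pentagon was studied by Yanofsky [2] and Joyce [3]. Isaac, Joyce and Links [4] constructed examples by a procedure called twining, which was extended to finite groups in [5]. In [6] they graded by parity and triality together, that is by $\mathbb Z_6$, to obtain fermionic baryons. Recouplings that do satisfy the pentagon are classified by a theorem of Eilenberg and Mac Lane [7, 8]. We know of no earlier classification without the pentagon, and of no exact criterion for confinement.

We prove the following.

* The coherent recouplings are classified for every finite $\mathbb A$. When $|\mathbb A|$ is odd or at most four, these are all the recouplings (Theorem 1).
* For any recoupling, we determine the state spaces and decide exactly which systems can coexist (Principles 1 and 2).
* The conclusion of [1] strengthens from a congruence to an equality of particle numbers. For $SU(3)$ this holds without the Bose–Fermi hypothesis, and we list all the surviving systems (Corollaries 1 and 2).
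* No $\mathbb Z_3$-graded or $\mathbb Z_6$-graded recoupling confines fermionic quarks while retaining the hadrons. A $\mathbb Z_{12}$-graded recoupling does (Principle 3).

## 2. Recouplings and States

Throughout, $\mathbb A$ is a finite Abelian group. For a compact symmetry group the grading group is the dual of the centre [9], so $SU(N)$ gives $\mathbb Z_N$. Phases are written additively, in $\mathbb T=\mathbb R/\mathbb Z$, so that $\frac12$ stands for the factor $-1$. We write $\delta$ for the usual group coboundary. For example,
$$\delta b(m,n,p)=b(n,p)-b(m+n,p)+b(m,n+p)-b(m,n).$$

**Definition 1** ([1]). A *recoupling* consists of maps $\alpha:\mathbb A^3\to\mathbb T$, $\gamma:\mathbb A^2\to\mathbb T$ and $\lambda,\rho:\mathbb A\to\mathbb T$. Its deformativity is $\xi=\delta\alpha$, that is
$$\xi(m,n,p,q)=\alpha(n,p,q)-\alpha(m+n,p,q)+\alpha(m,n+p,q)-\alpha(m,n,p+q)+\alpha(m,n,p).$$
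The maps must satisfy
$$\alpha(m,n,p)-\alpha(n,m,p)+\alpha(n,p,m)=\gamma(m,n)+\gamma(m,p)-\gamma(m,n+p),\tag{1}$$
$$\gamma(m,n)+\gamma(n,m)=0,\tag{2}$$
$$\xi(m,n,p,q)+\xi(p,q,m,n)=0,\tag{3}$$
and the unit conditions
$$\alpha(0,m,n)=\lambda(m)-\lambda(m+n),\quad \alpha(m,0,n)=\rho(m)-\lambda(n),\quad \alpha(m,n,0)=\rho(m+n)-\rho(n).$$

The *statistic* of the grade $m$ is $s(m)=\gamma(m,m)\in\{0,\frac12\}$. The recoupling is *Bose–Fermi* if $s(m)=\frac12$ for all $m\ne0$.

Recouplings form a group under addition. A map $b:\mathbb A^2\to\mathbb T$ gives the *gauge transformation*
$$\alpha\mapsto\alpha+\delta b,\quad \gamma(m,n)\mapsto\gamma(m,n)+b(n,m)-b(m,n),\quad \lambda\mapsto\lambda-b(0,\cdot),\quad\rho\mapsto\rho-b(\cdot,0).$$
It preserves the axioms and fixes $s$ and $\xi$. The unit conditions give $\lambda(0)=\rho(0)$, so we can choose $b$ to make $\lambda=\rho=0$, and we always do so. Then $\alpha$, $\gamma$ and $\xi$ vanish whenever an argument is zero.

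An *ensemble* is a bracketed word of particles, or equivalently a planar binary tree with particles at its leaves. Its grade is the sum of the grades of its particles. "Vertex" will mean internal vertex. A vertex has *type* $(m,n)$ if it joins subtrees of grades $m$ and $n$. Two vertices are *independent* if neither lies in the subtree of the other.

A *coupling tree* is an ensemble with numbered leaves and with an order of formation of its vertices, in which children precede parents. There are two elementary moves, each allowed wherever it fits.

* **(C)** Interchange the two subtrees at a vertex of type $(m,n)$. The phase is $\gamma(m,n)$.
* **(A)** Replace $(T_1T_2)T_3$ by $T_1(T_2T_3)$, where the two vertices concerned are formed consecutively. The phase is $\alpha(m,n,p)$, where $m,n,p$ are the grades of the $T_i$. The inverse move has the opposite phase.

**Lemma 1.** *Any two coupling trees on the same numbered particles are joined by a sequence of moves. Moreover, the following operation is such a sequence.*

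* **(Q)** *Reverse the order of formation of two consecutive independent vertices, the first of type $(m,n)$ and the second of type $(p,q)$. The phase is $\xi(m,n,p,q)$.*

*Proof.* Use induction on the number of leaves. Suppose the two vertices in (Q) are the left and right children of the next vertex formed. Then (Q) is the sequence of five (A) moves around the pentagon, whose phase is $\xi$. In general, the later vertices form a coupling tree with fewer leaves. By induction we can rearrange it to reach the special case, apply (Q), and undo the rearrangement. The extra phases cancel.

A coupling tree with a given left-to-right order of leaves is an order of closing the gaps between those leaves. Interchanging two consecutive closings is a move (A) or (Q), so all such trees are joined. Any two neighbouring leaves can therefore be coupled first and interchanged by (C). $\square$

A particle $a$ has state space $V_a$, the tensor product of its representation space with an infinite-dimensional space of spectator variables such as position. The spectator factor prevents Pauli exclusion alone from emptying a large ensemble. Omitting it only shrinks state spaces, so all our non-existence results also hold without it. An ensemble $w$ has the space $\mathcal H_w$, the tensor product of the $V_a$ over its leaves.

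A *self-recoupling* of $w$ is a sequence of moves between two coupling trees that both have underlying ensemble $w$. It has a total phase $\varphi$ and induces a permutation $\pi$ of identical particles. It acts on $\mathcal H_w$ as $e^{2\pi i\varphi}$ times the corresponding permutation of tensor factors.

**Definition 2.** A *state* of $w$ is a vector of $\mathcal H_w$ fixed by every self-recoupling. A *sector* is a non-empty set of ensembles, closed under $\otimes$, each having a non-zero state. An ensemble is *free* if it belongs to some sector, and *confined* otherwise.

These express the indistinguishability and composition conditions of [1, §4]. They are gauge invariant. Indeed, a gauge transformation changes the phase of a move $T\to T'$ by $\beta(T')-\beta(T)$, where $\beta$ is the sum of $b$ over the vertex types, and $\beta$ depends only on the ensemble.

## 3. Classification of Recouplings

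Call a recoupling *coherent* if every sequence of moves from a coupling tree back to itself has phase zero. Since we allow (C) at every vertex, we test coherence rather than assume it. The obstruction will be
$$h(m,n,p,q)=\xi(m,n,p,q)-\xi(n,m,p,q).$$

**Lemma 2.** *Every recoupling satisfies*
$$\xi(m,n,m,n)=s(m)+s(n)+s(m+n).\tag{4}$$
*If $h=0$, then $\xi(\cdot,\cdot,p,q)$ is a symmetric 2-cocycle for all $p,q$. If $|\mathbb A|$ is odd or at most four, then $h=0$.*

Identity (4) is from [1]. The lemma is proved in the appendix.

Let $F$ be the free Abelian group on symbols $e_m$, $m\in\mathbb A\setminus\{0\}$, and put $e_0=0$. Let $R$ be the kernel of the map $F\to\mathbb A$, $e_m\mapsto m$. It is a lattice of rank $|\mathbb A|-1$, generated by the vectors
$$v(m,n)=e_m+e_n-e_{m+n}.$$
We extend $s$ additively to $F$ by $s(e_m)=s(m)$.

Let $\Omega:F\times F\to\mathbb T$ be a *skew form*, meaning a biadditive map with $\Omega(y,z)=-\Omega(z,y)$. Define
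$$\gamma(m,n)=\Omega(e_m,e_n),\qquad \alpha(m,n,p)=\Omega(e_p,v(m,n)).\tag{5}$$
The first two terms of (1) cancel and the third equals the right side. Since $v(n,p)-v(m+n,p)+v(m,n+p)=v(m,n)$, we find
$$\xi(m,n,p,q)=\Omega(v(p,q),v(m,n)).\tag{6}$$
This gives (3), so (5) is a recoupling. When $\Omega$ is the product of a parity function with itself, (5) is the twining of [4], up to a left–right convention. The example of [1] is of that kind.

**Theorem 1 (Classification).** *For a recoupling the following are equivalent:*

* (a) *it is coherent;*
* (b) *$h=0$;*
* (c) *it is gauge equivalent to one of the form (5).*

*A coherent recoupling determines a unique skew form $\omega$ on $R$ such that*
$$\xi(m,n,p,q)=\omega(v(p,q),v(m,n)).\tag{7}$$
*Gauge classes of coherent recouplings correspond bijectively to pairs $(s,\omega)$, where $s:\mathbb A\to\{0,\frac12\}$ vanishes at $0$ and $\omega$ is a skew form on $R$ with $\omega(r,r)=s(r)$. They form the group*
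$$\mathbb Z_2^{\,k}\times U(1)^{k(k-1)/2},\qquad k=|\mathbb A|-1.$$

By Lemma 2 this describes all recouplings for $SU(N)$ with $N$ odd. For $SU(3)$ there are four circles of classes, one of which consists of the Bose–Fermi recouplings.

*Proof.* **(a) implies (b).** Take consecutive independent vertices of types $(m,n)$ and $(p,q)$. Apply (Q), then (C) at the vertex of type $(m,n)$, then (Q) again, then (C) at the same vertex. This sequence is closed, and its phase is
$$\xi(m,n,p,q)+\gamma(m,n)+\xi(p,q,n,m)+\gamma(n,m)=h(m,n,p,q).\tag{8}$$

**(b) implies (c).** Since $\mathbb T$ is divisible, $\mathrm{Ext}(\mathbb A,\mathbb T)=0$. Hence a normalised symmetric 2-cocycle has the form $g(m)+g(n)-g(m+n)$ with $g(0)=0$. It is therefore the value on $v(m,n)$ of a unique homomorphism $R\to\mathbb T$. By Lemma 2 and (3), this applies to each pair of arguments of $\xi$ in turn. We obtain a unique biadditive $\omega$ satisfying (7), and it is skew by (3). Skewness makes $r\mapsto\omega(r,r)$ additive, so (4) gives $\omega(r,r)=s(r)$ on $R$.

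Now let $(s,\omega)$ be any pair as in the statement. Define a skew form $\Omega_s$ on $F$ by $\Omega_s(e_m,e_m)=s(m)$ and $\Omega_s(e_m,e_n)=0$ for $m\neq n$. Then $\omega-\Omega_s|_R$ vanishes on the diagonal, so it is a homomorphism $\Lambda^2R\to\mathbb T$. The map $\Lambda^2R\to\Lambda^2F$ is injective and $\mathbb T$ is divisible, so this homomorphism extends to $\Lambda^2F$. Adding $\Omega_s$ gives a skew form $\Omega$ whose recoupling (5) has invariants $(s,\omega)$.

Two recouplings with the same $s$ and $\xi$ differ by one with $\delta\alpha=0$ and $\gamma(m,m)=0$. This difference is an Abelian 3-cocycle, because the second hexagon identity follows from (1) and (2). The Eilenberg–Mac Lane theorem [7, 8] states that $(\alpha,\gamma)\mapsto(m\mapsto\gamma(m,m))$ is an isomorphism from Abelian 3-cocycles modulo gauge onto quadratic maps $\mathbb A\to\mathbb T$. So the difference is a gauge transform of zero, which proves (c).

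**(c) implies (a).** We use the rule of signs for a commutation factor [10], giving weights to vertices as well as leaves, as is done for odd morphisms in supercategories [11].

Consider words of distinguishable letters with weights in $F$. The phase of a rearrangement is the sum of $\Omega(y,z)$ over all pairs of letters whose order is reversed, where $y$ is the weight of the letter originally on the left. By skewness, these phases add under composition. A block that stays together behaves as one letter carrying its total weight.

Give a leaf of grade $m$ the weight $e_m$, and a vertex of type $(m,n)$ the weight $-v(m,n)$. A subtree of grade $m$ then has total weight $e_m$. Associate two words with a coupling tree $T$. The word $W(T)$ is defined recursively as left subtree, right subtree, root. The word $W_0(T)$ lists the leaves in numerical order and then the vertices in order of formation. Let $\Phi(T)$ be the phase of the rearrangement $W(T)\to W_0(T)$. We claim that every move $T\to T'$ has phase $\Phi(T)-\Phi(T')$.

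A move (C) fixes $W_0$ and interchanges adjacent blocks of $W$ with weights $e_m$ and $e_n$. So $\Phi(T)-\Phi(T')=\gamma(m,n)$.

For a move (A), write the relevant part of $W(T)$ as $W_1W_2\,u\,W_3\,u'$, where $u,u'$ are the two vertices. Moving $u$ past $W_3$ has phase $\Omega(-v(m,n),e_p)=\alpha(m,n,p)$. The letters $uu'$ now form a block, as they do in $W_0(T)$. The two new vertices of $T'$ occupy the same places in $W(T')$ and $W_0(T')$, and they have the same total weight. So the remaining rearrangement has phase $\Phi(T')$. This proves the claim, and hence coherence.

We have also shown that $(s,\omega)$ is a complete invariant and that every pair occurs. Finally, $(s,\omega)\mapsto(s,\omega-\Omega_s|_R)$ identifies the group of pairs with $\mathbb Z_2^{\,k}\times\mathrm{Hom}(\Lambda^2R,\mathbb T)$. $\square$

## 4. Exact Exclusion and Confinement Principles

Call an ensemble *consistent* if all its self-recouplings with trivial permutation have phase zero. The first principle completes the exclusion principle of [1] by deciding when there are any states.

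**Principle 1 (Exclusion).** *An inconsistent ensemble has no non-zero state. A consistent ensemble with $N_a$ particles of species $a$ has the state space*
$$\bigotimes_{s([a])=0}\mathrm{Sym}^{N_a}V_a\ \otimes\bigotimes_{s([a])=1/2}\Lambda^{N_a}V_a\ \neq\ 0,$$
*where $[a]$ is the grade of $a$. In a consistent ensemble, $\xi(m,n,p,q)=0$ whenever $(m,n)$ and $(p,q)$ are the types of independent vertices. For a coherent recoupling this condition is also sufficient for consistency.*

*Proof.* If $w$ is inconsistent, its states are fixed by a scalar other than $1$, so they vanish.

The orders of formation for $w$ are the linear extensions of the partial order on its vertices. Any two are joined by (Q) moves, and any two independent vertices are consecutive in one of them. So consistency implies the condition on $\xi$. For a coherent recoupling, a self-recoupling with trivial permutation has the same phase as a sequence of (Q) moves with the same endpoints. This gives the converse.

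Let $w$ be consistent. Any two self-recouplings can be composed after inserting (Q) moves, which have phase zero. Hence the phase depends only on the permutation. By Lemma 1 it defines a character of the full group of permutations of identical particles. We evaluate it on a transposition as in [1]. Move to a tree in which the two particles are coupled first, apply (C), and retrace the moves. Everything cancels except $s([a])$. The invariant vectors are therefore exactly those displayed. $\square$

Now let $S$ be a non-empty set of ensembles. We attach three groups to it:

* $B(S)\subseteq\mathbb A$ is generated by the grades of the particles occurring in $S$;
* $M(S)\subseteq B(S)$ is generated by the total grades of the members of $S$;
* $L(S)\subseteq R$ is generated by the $v(m,n)$ for which $(m,n)$ is the type of a vertex in a member of $S$, or lies in $M(S)^2$.

**Principle 2 (Confinement).** *For any recoupling, $S$ is contained in a sector if and only if the restriction of the recoupling to $B(S)$ is coherent and its form $\omega$ vanishes on $L(S)\times L(S)$.*

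The first condition is automatic when $|\mathbb A|$ is odd or at most four. In every case the criterion is a finite calculation.

*Proof.* Let $\overline S$ be the closure of $S$ under $\otimes$. By Principle 1, $S$ lies in a sector exactly when every member of $\overline S$ is consistent. Since $\mathbb A$ is finite, the total grades in $\overline S$ make up all of $M(S)$. So the vertex types in $\overline S$ are exactly those used to define $L(S)$.

If the two conditions hold, then (7) and Principle 1, applied over $B(S)$, show that every member of $\overline S$ is consistent.

Conversely, suppose that every member is consistent, and let $m,n,p,q\in B(S)$. Each is a non-empty sum of particle grades. A sufficiently large member of $\overline S$ therefore has four disjoint non-empty sets of leaves with these total grades. By Lemma 1 we can move to a tree in which these sets form subtrees, joined by consecutive vertices of types $(m,n)$ and $(p,q)$. Perform the sequence in (8) and move back. Consistency gives $h(m,n,p,q)=0$, so the restriction to $B(S)$ is coherent.

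Finally, take a vertex of $w\in\overline S$ and a vertex of $w'\in\overline S$, allowing $w=w'$. Their copies in the two factors of $w\otimes w'$ are independent. By Principle 1, $\omega$ vanishes on every pair of generators of $L(S)$. $\square$

Pairing a vertex with itself and using (4), we see that every vertex type in a sector obeys
$$s(m+n)=s(m)+s(n).\tag{9}$$
The argument of [1] imposes this on total grades. It holds equally at the vertices inside each ensemble, which gives a stronger conclusion.

**Corollary 1.** *For a Bose–Fermi recoupling, every sector has the following properties.*

* (i) *Each vertex type $(m,n)$ has $m=0$, $n=0$ or $m+n=0$.*
* (ii) *The total grades lie in a set $\{0,t\}$ with $2t=0$.*
* (iii) *For every $m$, each member has equally many particles of grades $m$ and $-m$.*

*For the Bose–Fermi recoupling constructed in [1], every ensemble that satisfies (i) and has total grade $t$ with $2t=0$ is free.*

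Part (ii) is the confinement principle of [1]. Part (iii) says that for $SU(N)$ with $N\geq3$, a free ensemble of quarks, antiquarks and gluons has net quark number zero.

*Proof.* Equation (9) fails when $m$, $n$ and $m+n$ are all non-zero, which proves (i). If $t,t'$ are non-zero total grades, then (i) applied to the types $(t,t)$ and $(t,t')$ gives $2t=0$ and $t'=t$. This proves (ii).

For (iii) we may assume $2m\ne0$. Define $d:\mathbb A\to\mathbb Z$ by $d(\pm m)=\pm1$ and $d=0$ elsewhere. By (i), $d$ is additive at every vertex. Its sum over the leaves is therefore its value on the total grade, which is zero by (ii).

The recoupling of [1] has $\xi(m,n,p,q)=\frac12$ when $m,n,m+n,p,q,p+q$ are all non-zero, and $\xi=0$ otherwise. Thus $h=0$, and the last statement follows from Principle 2. $\square$

**Corollary 2 ($SU(3)$ colour).** *Let $\mathbb A=\mathbb Z_3$. The trivial gauge class confines nothing. For every other class the free ensembles are as follows.*

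* *If $s(1)=s(2)$, they are the ensembles of triality zero with no vertex of type $(1,1)$ or $(2,2)$.*
* *If $s(1)\neq s(2)$, they are the ensembles all of whose particles have triality zero.*

*In both cases they form a single sector, and each has equally many particles of trialities $1$ and $2$. In particular, baryons are confined.*

*Proof.* Every recoupling is coherent, and the trivial class has $\omega=0$. If $\omega=0$, then (4) makes $s$ a homomorphism on $\mathbb Z_3$, so $s=0$ and the class is trivial. Assume from now on that $\omega\ne0$. The lattice $R$ is generated by any two of
$$v(1,1),\qquad v(2,2),\qquad v(1,2)=v(1,1)+v(2,2).$$

Let $w$ be free and contain a particle of non-zero triality, and put $L=L(\{w\})$. The ensemble $w\otimes(w\otimes w)$ has triality zero. So the path from that particle to the root meets a vertex of type $(1,2)$ or $(2,1)$, and $v(1,2)\in L$. Then (9) gives $s(1)=s(2)$. Since $\omega\neq0$ we have $L\ne R$, so neither $v(1,1)$ nor $v(2,2)$ lies in $L$. This excludes those vertex types from $w$, and it also excludes non-zero total triality.

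Conversely, the set of listed ensembles has $L\subseteq\mathbb Z\,v(1,2)$ in the first case and $L=0$ in the second. The form $\omega$ vanishes there by (4). The count of particles follows as in Corollary 1(iii). $\square$

For a Bose–Fermi recoupling the loss of baryons can also be checked directly. Take two copies of a baryon made of three identical quarks. Move (C) at the root has phase $\gamma(0,0)=0$, so a state is symmetric under $(14)(25)(36)$. This permutation is odd, so Pauli exclusion makes the state antisymmetric under it. The state must vanish, and the composition condition then excludes the single baryon.

## 5. Confinement to Hadrons

Baryons can be recovered by refining the grading. For a multiple $\ell$ of $N$, the group
$$\{g\in U(N):(\det g)^{\ell/N}=1\}$$
combines colour with a discrete part of quark number symmetry. Its centre is $\mathbb Z_\ell$, and the grade is quark number modulo $\ell$. Quarks, antiquarks and gluons have grades $1$, $-1$ and $0$. By a *hadron* we mean a quark–antiquark pair, or any bracketing of $N$ quarks or of $N$ antiquarks.

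**Principle 3 (Hadronic confinement).**

(a) *Let $N\geq2$, and let $\ell\geq4N$ be a multiple of $2N$. There is a coherent recoupling for $\mathbb Z_\ell$ such that:*

* *quarks and antiquarks are fermions;*
* *every ensemble of non-zero $N$-ality is confined;*
* *gluons, hadrons and all their composites form a sector, in which mesons are bosons and baryons have exchange sign $(-1)^N$.*

(b) *Let $N=3$, and let $\mathbb A$ be any finite grading group. Suppose that the quark has a grade $\kappa$ of order divisible by three and the antiquark has grade $-\kappa$. If some recoupling makes the quark a confined fermion and has a sector containing a meson, a baryon and an antibaryon, then the order of $\kappa$ is a multiple of six and is at least twelve.*

For three colours, then, the moduli in (a) are exactly the possible refinements of triality. Part (b) includes the $\mathbb Z_6$ grading of [6]. The argument of [6] is phrased in terms of a subalgebra of hadron operators. Part (b) shows that no recoupling on that grading achieves its aim under the state conditions of [1], where recouplings also act inside hadrons.

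*Proof.* (a) Represent grades by integers $-\ell/2<j\le\ell/2$, and put
$$X=\{j:\ N<j<\ell/2,\ N\nmid j\}.$$
Define $P:\mathbb Z_\ell\to\mathbb Z_2$ by $P(j)=j+1$ for $j\in X$ and $P(j)=j$ otherwise. Take the recoupling (5) with $\Omega(e_m,e_n)=\frac12P(m)P(n)$. Then $s=P/2$, and (6) gives
$$\xi(m,n,p,q)=\tfrac12\,\delta P(m,n)\,\delta P(p,q).$$
Since $\ell$ is even, $\delta P(m,n)$ counts modulo two how many of $m,n,m+n$ lie in $X$.

At a vertex inside a hadron, all three grades lie in $[-N,N]$. At a vertex joining hadrons, gluons or their composites, all three are multiples of $N$. None of these grades lies in $X$, so Principle 2 gives the sector. The statistics follow from $P(\pm1)=1$, $P(0)=0$ and $P(\pm N)=N \bmod 2$.

Now let $w$ have non-zero $N$-ality. Then $M(\{w\})$ is generated by a positive divisor $d$ of $\ell$ with $N\nmid d$. If $d<N$, the least multiple of $d$ exceeding $N$ is less than $2N$, so it lies in $X$. If $d>N$, then $d$ itself lies in $X$, because $\ell$ and $\ell/2$ are multiples of $N$. In either case $M(\{w\})$ contains some $j\in X$. Neither $-j$ nor $0$ lies in $X$, so $\xi(j,-j,j,-j)=\frac12$. By Principle 2, $w$ is confined.

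(b) Let $S$ consist of the three hadrons. Applying (9) inside the baryon gives $s(3\kappa)=\frac12$. By (9) again, $s$ is a homomorphism on $M(S)=\langle3\kappa\rangle$. So $3\kappa$ has even order, and six divides the order of $\kappa$.

Suppose this order is six. Identify $B(S)$ with $\mathbb Z_6$ and $\kappa$ with $1$, and form $F$ and $R$ for this group. The vertices of the three hadrons and the root of a pair of baryons give, modulo $L(S)$,
$$e_2\equiv2e_1,\qquad e_3\equiv3e_1,\qquad e_{-1}\equiv-e_1,\qquad e_{-2}\equiv-2e_1,\qquad 2e_3\equiv0.$$
Thus $F/L(S)$ is cyclic of order at most six. Since $L(S)\subseteq R$ and $F/R=\mathbb Z_6$, we have $L(S)=R$. By Principle 2 the restriction to $B(S)$ is coherent with $\omega=0$. By the same principle the single quark is free, a contradiction. $\square$

For $N=3$ and $\ell=12$ we have $X=\{4,5\}$. The statistic is ordinary quark parity, reversed on these two grades only.

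The sector in (a) consists of ensembles bracketed into hadrons, and some such restriction is unavoidable. A subtree of a consistent ensemble is consistent, since its vertices may be formed first. Suppose a sector were closed under arbitrary reordering and rebracketing, and that one of its members $w$ contained a quark. Every ensemble of such quarks would be a subtree of a rearranged power of $w$, so the quark would be free.

## 6. Conclusion

A coherent recoupling is determined up to gauge by its statistics and by a skew form on the lattice of relations among the grades. A set of ensembles can coexist exactly when the recoupling is coherent on their grades and this form vanishes on the lattice generated by their vertices and those of their composites.

This criterion contains Joyce's confinement principle and sharpens it. For the triality grading, any non-trivial recoupling removes baryons together with quarks. Grading by quark number modulo twelve is the smallest refinement that confines fermionic quarks and retains all hadrons, and modulus $4N$ suffices for every $SU(N)$.

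We have treated only phases that depend on the grades, as in [1]. We have not classified incoherent recouplings, which are possible only for even $|\mathbb A|\ge6$. Principle 2 and its consequences apply to them nonetheless.

## Appendix

We prove Lemma 2.

**The diagonal identity.** Equation (1) at $(m,n,m)$, $(n,m,n)$ and $(m+n,m,n)$ gives
$$\alpha(m,n,m)=\gamma(m,n)+s(m)-\gamma(m,m+n),$$
$$\alpha(n,m,n)=\gamma(n,m)+s(n)-\gamma(n,m+n),$$
$$\alpha(m+n,m,n)-\alpha(m,m+n,n)+\alpha(m,n,m+n)=\gamma(m+n,m)+\gamma(m+n,n)-s(m+n).$$
Add the first two, subtract the third, and use (2). The result is (4).

**Symmetry of $h$.** Write $H_m(n,p)$ for the left side of (1). By (1) it is the coboundary of $\gamma(m,\cdot)$. Expanding the definition of $\xi$ gives
$$\xi(m,n,p,q)-\xi(n,m,p,q)+\xi(n,p,m,q)-\xi(n,p,q,m)=-\delta H_m(n,p,q)=0.\tag{10}$$
Adding (1) at $(m,p,n)$ and at $(p,m,n)$ gives
$$\alpha(m,n,p)+\alpha(p,n,m)=-\delta\gamma(m,n,p).$$
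Applying $\delta$ yields $\xi(m,n,p,q)+\xi(q,p,n,m)=0$. With (3), this gives $\xi(m,n,p,q)=\xi(n,m,q,p)$, and so
$$h(m,n,p,q)=\xi(m,n,p,q)-\xi(m,n,q,p).\tag{11}$$
Thus $h$ changes sign when its first two or its last two arguments are interchanged. Equation (10) now reads $h(m,n,p,q)=-h(n,p,m,q)$. Applying this three times gives $2h=0$. Hence $h$ is totally symmetric. It vanishes when two arguments agree or one is zero. In particular $h=0$ if $|\mathbb A|\le4$.

**The cocycle property.** Take grades $m_1,\dots,m_5$. Let $f=\xi(\cdot,\cdot,m_4,m_5)$ and put $D(123|45)=\delta f(m_1,m_2,m_3)$, with the same notation for other orders of the indices. Put
$$E_{ij}=h(m_i+m_j,\ast)+h(m_i,\ast)+h(m_j,\ast),$$
where $\ast$ stands for the other three grades. Note that $2E_{ij}=0$.

The identity $\delta\xi=0$, together with (3), says
$$D(123|45)=D(345|12).\tag{12}$$
Equation (11) gives
$$D(123|45)-D(123|54)=E_{12}+E_{23}.\tag{13}$$
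Expanding $\delta f$ and using $f(m,n)-f(n,m)=h(m,n,m_4,m_5)$ gives
$$D(123|45)-D(213|45)+D(231|45)=E_{23}.$$
By (12) and (13), the first two terms here contribute $E_{34}+E_{45}$. After relabelling we obtain
$$D(123|45)=E_{12}+E_{24}+E_{45}.\tag{14}$$
If $h=0$, then $f$ is symmetric and $\delta f=0$, as required.

**Groups of odd order.** Substituting (14) in both sides of (12) gives
$$E_{14}+E_{24}+E_{34}+E_{54}=0.\tag{15}$$
Let $I$ be the augmentation ideal of the group algebra $\mathbb F_2[\mathbb A]$. It has the basis $\epsilon_m=[m]-[0]$, $m\neq0$, with $\epsilon_m\epsilon_n=\epsilon_{m+n}+\epsilon_m+\epsilon_n$ and $\epsilon_0=0$. Regard $h$ as an alternating four-linear $\mathbb F_2$-valued form on $I$ by means of this basis. Then (15) becomes
$$\sum_{j=1}^4h(y_1,\dots,zy_j,\dots,y_4)=0\qquad(z,y_1,\dots,y_4\in I).$$
Extend scalars to the algebraic closure of $\mathbb F_2$. If $|\mathbb A|$ is odd, the group algebra is semisimple and commutative, so $I$ acquires a basis of orthogonal idempotents. Take four distinct basis elements $y_1,\dots,y_4$ and put $z=y_1$. The identity reduces to $h(y_1,y_2,y_3,y_4)=0$. Since $h$ is alternating, $h=0$. $\square$
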